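\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\rr}{\mathsf r_S}
\newcommand{\hG}{\widehat G}

\title{The Distribution of Arithmetic-Progression-Weighted Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an abelian group of order $N\geq 2$, and let $g_1,\ldots,g_n\in G$ lie in no single coset of a proper subgroup. Let $\mathsf r(x)$ count the permutations $\pi$ with $\pi(1)g_1+\ldots+\pi(n)g_n=x$. Grynkiewicz, Philipp and Ponomarenko proved that $\mathsf r(x)>0$ when $n>N$. We show that
$$\Big|\mathsf r(x)-\frac{n!}{N}\Big|\leq \frac{N-1}{n-1}\cdot\frac{n!}{N}$$
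whenever $n\geq N$, which is best possible. For every cyclic group and every $n\geq N$, we find the exact minimum of $\mathsf r(x)$. For large $n$, we extend the inequality to groups of all orders, and we strengthen their lower bound on the number of distinct sums to a sharp second moment bound. As a corollary, we estimate the number of solutions of a linear congruence in distinct residues.
\end{abstract}

\maketitle

\section{Introduction}

Given a sequence $S=g_1\cdot\ldots\cdot g_n$ over a finite abelian group $G$, one may ask which elements of $G$ are weighted sums of its terms, and then how many representations each element has. This paper treats the second question when the weights are $n$ consecutive integers, each used once. Shifting the weights only translates the sums, so we take $W=(1)(2)\cdot\ldots\cdot(n)$. Let $\rr(x)$ be the number of permutations $\pi$ of $\{1,\ldots,n\}$ with
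$$\pi(1)g_1+\ldots+\pi(n)g_n=x,$$
and let $W\odot S=\{x\in G:\rr(x)>0\}$. Throughout, $N=|G|\geq 2$ and $S$ is \emph{generating}, meaning that no coset of a proper subgroup contains all its terms. We call $S$ \emph{special} if it is a translate of $0^{n-1}g$ or of $0^{n-2}(g)(-g)$, where $g$ generates $G$.

The first question was studied by Grynkiewicz, Philipp and Ponomarenko \cite[Theorem 1.1]{GPP}. They proved that $|W\odot S|\geq n$ if $n<N$ and that $W\odot S=G$ if $n>N$. For $n=N$, they showed that $W\odot S=G$ apart from the translates of $0^{n-2}(g)(-g)$ and one sequence over $C_2\oplus C_2$. Related existence results are due to G\'acs, H\'eger, Nagy and P\'alv\"olgyi \cite{GHNP} and to Nagy \cite{Nagy}.

Less is known about the number of representations. Bibak, Kapron and Srinivasan \cite{BKS} raised the counting problem for the linear congruences treated in \cite{GPP} and solved it under a coprimality condition on the coefficients. Li and Yu \cite{LY} gave recursions and sieve formulas over finite fields. Over the real numbers, Pawlowski \cite{Paw} found the sharp upper bound $2\lfloor n/2\rfloor(n-2)!$; see \cite{BBDV} \cite{HPZ} \cite{Poh} for recent work in that setting, and \cite{NTV} for anticoncentration in finite abelian groups. We know of no earlier lower bound of the right order for $\rr(x)$ that covers all generating sequences. Our main result gives an optimal one.

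\begin{theorem}\label{main}
Let $G$ be an abelian group of order $N\geq 2$, let $S$ be a generating sequence of length $n\geq N$, and let $x\in G$.
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{disc}
\Big|\rr(x)-\frac{n!}{N}\Big|\leq \frac{N-1}{n-1}\cdot\frac{n!}{N}.
\end{equation}
\item[(ii)] If $G$ is cyclic and $n=qN+r$ with $0\leq r<N$, then
$$\rr(x)\geq q(n-N+r)\,(n-2)!.$$
For $n\geq 3$, equality holds when $x=0$ and $S=0^{n-2}(g)(-g)$ with $g$ a generator.
\item[(iii)] If $S$ is not special and $G\not\cong C_2\oplus C_2$, then \eqref{disc} holds with its right side multiplied by $\frac{20}{21}$.
\end{itemize}
\end{theorem}

Part (i) gives $\rr(x)\geq\frac{n-N}{n-1}\cdot\frac{n!}{N}$, so it contains the statement that $W\odot S=G$ for $n>N$. By (ii), this bound is attained whenever $G$ is cyclic, $N\mid n$ and $n\geq3$. For $n=N$, part (iii) recovers the classification in \cite{GPP}, apart from the one group $C_2\oplus C_2$, and improves $\rr(x)>0$ to $\rr(x)\geq (n-1)!/21$. Part (ii) fails for $C_2\oplus C_2=\{0,a,b,c\}$, where $S=0^3abc$ has $\rr(0)=72<96$.

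Our second result concerns the remaining range $n<N$.

\begin{theorem}\label{short}
There is an absolute constant $n_0$ with the following property. If $S$ is a generating sequence of length $n$ over an abelian group $G$ of order $N$, and $n_0\leq n<N$, then
\begin{itemize}
\item[(i)] $\sum_{x\in G}\rr(x)^2\leq (n!)^2/n$, and
\item[(ii)] \eqref{disc} holds for all $x\in G$.
\end{itemize}
\end{theorem}

Part (i) is an equality for $S=0^{n-1}g$, and it implies $|W\odot S|\geq n$ by the Cauchy--Schwarz inequality. As $N\to\infty$, the upper bound in (ii) tends to $n(n-2)!$. For even $n$, this is Pawlowski's bound, and $S=0^{n-2}g^2$ attains it. We expect Theorem \ref{short} to hold for every $n<N$, but we have not proved this, nor have we computed $n_0$. Theorem \ref{main} has no such restriction.

The proofs use characters, and so reduce to estimates for permanents. The identities \eqref{moebius} and \eqref{rec} below are those of Eberhard, Manners and Mrazovi\'c \cite{EMM}, adapted to weights that need not form complete residue systems. The identity \eqref{extend} has a counterpart in \cite{LY}. We also rely on an inequality of Roos \cite{Roos}; a special case of it was applied to permutation sums in groups by Nguyen, Tran and Vu \cite{NTV}. The last section gives the consequences for linear congruences.

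\section{Preliminaries}

We write $[a,b]=\{j\in\Z:a\leq j\leq b\}$. The unit circle is $\T$, the group of $d$-th roots of unity is $\mu_d$, Euler's function is $\varphi$, and $\omega(d)$ is the number of distinct primes dividing $d$. We let $\pi$ be a uniformly random permutation of $[1,n]$ and set $X=\sum_i\pi(i)g_i$. Fourier inversion gives
\begin{equation}\label{fourier}
\Delta(x):=N\,\Prob(X=x)-1=\sum_{\chi\in\hG\setminus\{1\}}\overline{\chi(x)}\,\E\chi(X).
\end{equation}

For $z\in\T^n$, and likewise for vectors of other lengths, put
$$f(z)=\E\prod_{i=1}^n z_i^{\pi(i)}\qquad\text{and}\qquad\theta(z)=(n-1)|f(z)|.$$
Permuting the entries of $z$, or multiplying them by a common scalar, does not change $\theta(z)$. Let $k(z)$ be $n$ minus the largest multiplicity of an entry. We call $z$ \emph{normal} if $1$ is a most frequent entry. The \emph{support} of $z$ is $\{i:z_i\neq1\}$.

For $\chi\in\hG$, let $z(\chi)$ be a normal scalar multiple of $(\chi(g_1),\ldots,\chi(g_n))$. We write $k(\chi)=k(z(\chi))$ and $\theta(\chi)=\theta(z(\chi))=(n-1)|\E\chi(X)|$. Since $S$ is generating, $z(\chi)$ has the same order $d$ as $\chi$. The \emph{orbit} of $\chi$ consists of the $\chi^u$ with $u\in(\Z/d\Z)^\times$, and we may take $z(\chi^u)=z(\chi)^u$. Orbits correspond bijectively to the cyclic subgroups of $\hG$.

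Let $D(\zeta)=\zeta+\zeta^2+\ldots+\zeta^n$. If the support of $y\in\T^n$ has size $k$, then M\"obius inversion over the set partitions $\mathcal P$ of the support gives
\begin{equation}\label{moebius}
n(n-1)\cdots(n-k+1)f(y)=\sum_{\mathcal P}\prod_{B\in\mathcal P}(-1)^{|B|-1}(|B|-1)!\,D\Big(\prod_{i\in B}y_i\Big).
\end{equation}
Fix $a$ in the support. Obtain $y^\circ$ from $y$ by replacing $y_a$ with $1$, and obtain $y^{(b)}$ from $y^\circ$ by multiplying entry $b$ by $y_a$. Since $D(y_a)=\sum_b y_a^{\pi(b)}$, we have $D(y_a)f(y^\circ)=\sum_{b=1}^nf(y^{(b)})$, that is,
\begin{equation}\label{rec}
(n-k+1)f(y)=D(y_a)f(y^\circ)-\sum_{b\neq a,\;y_b\neq1}f(y^{(b)}).
\end{equation}
Here $y^{(b)}$ has support of size $k-2$ if $y_ay_b=1$, and of size $k-1$ otherwise.

Shifting the weights cyclically shows that
\begin{equation}\label{vanish}
f(z)=0\quad\text{if } z\in\mu_n^n\text{ and } z_1\cdots z_n\neq1.
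\end{equation}
Similarly, shifting until the last entry has weight $n+1$ shows that
\begin{equation}\label{extend}
f\big(z_1,\ldots,z_n,(z_1\cdots z_n)^{-1}\big)=f(z)\quad\text{if } z\in\mu_{n+1}^n.
\end{equation}

The following is \cite[Theorem 1.2]{Roos}, applied to the matrix $(z_i^j)$. It refines an inequality of Carlen, Lieb and Loss \cite{CLL}.

\begin{theorem}[Roos]\label{roos}
Let $z\in\T^n$. For $B\subseteq[1,n]$, let $F(B)$ be the mean of $\big|\frac1{|B|!}\operatorname{per}(z_i^j)_{i\in B,j\in J}\big|^2$ over all $J\subseteq[1,n]$ with $|J|=|B|$. Then $|f(z)|^2\leq F(B_1)\cdots F(B_h)$ for any pairwise disjoint sets $B_1,\ldots,B_h$.
\end{theorem}

Expanding the square, we see that $F(B)$ is the mean of $f(y)$ over the permutations $\tau$ of $B$, where $y_i=z_i/z_{\tau(i)}$ for $i\in B$ and $y_i=1$ elsewhere. Suppose $|B|=b$ and the entries on $B$ are $w$, taken $b-1$ times, and $\zeta w\neq w$. Then \eqref{moebius} gives
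\begin{equation}\label{block}
F(B)=\frac1b+\frac{b-1}{b}\cdot\frac{|D(\zeta)|^2-n}{n(n-1)}.
\end{equation}

For $e\geq1$, let $s(e)$ be the distance from $n$ to $e\Z$, and let $\rho(e)=s(e)(e-s(e))$.

\begin{lemma}\label{rho}
\begin{itemize}
\item[(i)] $\sum_{\zeta\in\mu_e\setminus\{1\}}|D(\zeta)|^2=\rho(e)\leq e^2/4$, and $|D(\zeta)|\leq s(e)\leq e/2$ for each such $\zeta$.
\item[(ii)] If $e\leq n$, then $s(e)\leq n/3$ and $\rho(e)\leq0.172\,ne$.
\item[(iii)] If $e'\mid e$, then $s(e')\leq s(e)$ and $\rho(e)-\rho(e')\leq s(e)(e-e')$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r$ be the remainder of $n$ modulo $e$. Complete periods contribute nothing to $D(\zeta)$, and (i) follows from this and Parseval's identity. For (ii), use $n\geq e+r$ and $r(e-r)\leq(3-2\sqrt2)e(e+r)$. For (iii), note that $\rho(e')\geq s(e)(e'-s(e))$: equality holds if $s(e)\leq e'$, and otherwise the right side is negative.
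\end{proof}

\begin{lemma}\label{cubes}
Let $p$ be the least prime dividing $N$. The sum of $|C|^3$ over the proper cyclic subgroups $C$ of $\hG$ is at most $\frac89N^3/p^2$ if $G$ is cyclic, and at most $2.11N^3/p^2$ otherwise.
\end{lemma}

\begin{proof}
For cyclic $G$, use $\sum_{j\geq p}j^{-3}\leq\frac12(p-\frac12)^{-2}$. In general, the sum over all cyclic subgroups factors over the Sylow subgroups. A Sylow $l$-subgroup of order $M$ contributes $1+\frac{l}{l-1}\sum_{\chi\neq1}\operatorname{ord}(\chi)^2$. This is at most $M^3/(1-l^{-3})$ if the subgroup is cyclic, and at most $M^3/(l(l-1))$ if not. So, if the Sylow $l$-subgroup is not cyclic, the total is at most $\zeta(3)N^3(l^2+l+1)/l^4\leq\frac74\zeta(3)N^3/p^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $n=qN+r$ with $0\le r<N$. Since $q(n-N+r)=(n^2+\rho(N))/N-n$, the bound in Theorem \ref{main}(ii) is equivalent to
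\begin{equation}\label{exact}
(n-1)\Delta(x)\geq-(N-1)+\rho(N)/n.
\end{equation}
We first dispose of the special sequences.

\begin{lemma}\label{special}
If $S$ is special and $N\leq n$, then \eqref{exact} holds and $(n-1)\Delta(x)\leq N-1$. Equality holds in \eqref{exact} for $S=0^{n-2}(g)(-g)$ and $x=0$.
\end{lemma}

\begin{proof}
Let $n_a\in\{q,q+1\}$ be the number of weights congruent to $a$ modulo $N$. For $S=0^{n-1}g$, we have $\Prob(X=ag)=n_a/n$, whence $-r/n\leq\Delta(x)\leq(N-1)/n$. This implies \eqref{exact}, because $(n-r)(N-1-r)\geq0$.

Let $S=0^{n-2}(g)(-g)$, and put $V=\sum_an_a^2=(n^2+\rho(N))/N$. The number $n(n-1)\Prob(X=cg)$ equals $V-n$ if $N\mid c$. Otherwise it equals $\sum_an_an_{a+c}$, which lies between $V-n$ and $V$. This gives \eqref{exact}, the case of equality, and $(n-1)\Delta(x)\leq1+\rho(N)/n\leq1+N/4$. The last bound suffices for $N\geq3$. For $N=2$, the two values of $\Delta$ have sum zero, so the upper bound follows from the lower one.
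\end{proof}

The next three lemmas bound $\theta(z)$ when $k(z)\geq3$. Put $c_n=\min\{\frac23,\frac3{n-3}\}$.

\begin{lemma}\label{perm}
Let $n\geq4$, $z\in\mu_n^n$ and $k=k(z)\geq1$. Then $\theta(z)\leq1$. If $k=3$, then $\theta(z)\leq\frac2{n-2}$. If $k\geq3$ and $n\geq5$, then $\theta(z)\leq c_n$.
\end{lemma}

\begin{proof}
We may assume $z$ is normal. As $D$ vanishes on $\mu_n\setminus\{1\}$, formula \eqref{moebius} shows that any $y\in\mu_n^n$ with support of size $1$, $2$, $3$ or $4$ has $\theta(y)$ at most
$$0,\qquad1,\qquad\frac2{n-2},\qquad\frac{|jn-6|}{(n-2)(n-3)}\leq\frac3{n-3},$$
respectively. Here $j\leq3$ counts the ways of splitting the four entries into two inverse pairs, and $j=3$ only if all four equal $-1$. This settles $k\leq4$, once we note that for $k=4$ we have $j=1$ if $n=5$, and $j\leq2$ if $n\in\{6,7\}$.

If $5\leq k\leq\frac n2+1$, then $n\geq8$ and $k-1\leq n-k+1$. Induction on the size of the support in \eqref{rec} then gives $\theta(z)\leq\frac3{n-3}=c_n$.

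In the remaining case, $n\geq6$ and no entry occurs more than $m=\lfloor\frac{n-3}2\rfloor$ times. By \eqref{moebius}, a block with two or three distinct entries has $F(B)$ equal to
$$F_2=\frac{n-2}{2(n-1)}<\frac12\qquad\text{or}\qquad F_3=\frac16\Big(1-\frac3{n-1}+\frac4{(n-1)(n-2)}\Big)<\frac16.$$
List the entries with equal values adjacent, and deal them cyclically into $m$ piles, or $m+1$ piles if $n\in\{6,8\}$. Each pile has distinct entries. We obtain $a$ triples and $b$ pairs of distinct entries, all disjoint, so that $(n-3)\theta(z)\leq H_n:=(n-1)(n-3)F_3^{a/2}F_2^{b/2}$ by Theorem \ref{roos}. Rounding up, we have
$$\begin{array}{c|ccccccccccc}
n&6&7&8&9&10&11&13&15&17&19&21\\\hline
a&2&2&2&3&3&3&3&3&3&3&3\\
b&0&0&1&0&0&1&2&3&4&5&6\\
H_n&1.5&2.54&2.55&1.90&2.64&2.35&2.58&2.63&2.53&2.34&2.10
\end{array}$$
For even $n\geq12$ we have $(a,b)=(4,\frac{n-12}2)$, and for odd $n\geq23$ we have $(a,b)=(3,\frac{n-9}2)$. Replacing $F_3$ and $F_2$ by $\frac16$ and $\frac12$ gives the bounds $2.75$, $2.81$ and $2.65$ at $n=12$, $14$ and $23$. Passing from $n\geq14$ to $n+2$ multiplies such a bound by $\frac{n+1}{\sqrt2(n-3)}<1$. Thus $H_n\leq(n-3)c_n$ in all cases.
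\end{proof}

For the next two lemmas, let $n\geq5$ and let $z$ be a normal vector of order $d\leq n$ with $k=k(z)\geq3$. Here $r$ denotes the remainder of $n$ modulo $d$.

\begin{lemma}\label{many}
If $r\in\{0,d-1\}$ or $k\geq r+2$, then $\theta(z)\leq\min\{\frac23,\frac{12}n\}$.
\end{lemma}

\begin{proof}
For $r=0$, apply Lemma \ref{perm}. For $r=d-1$, apply it to the longer vector in \eqref{extend}. So assume $1\leq r\leq d-2$ and $k\geq r+2$, and put $m=n-r$. Then $d\geq3$, $d\mid m$, $m\geq4$ and $n\leq2m-2$. No entry of $z$ occurs more than $m-2$ times.

Let $y$ consist of the entries of $z$ in a uniformly random set of $m+1$ positions. Conditioning on the positions of the weights exceeding $m+1$ gives $|f(z)|\leq\E|f(y)|$. Let $v$ be the product of the entries of $y$, and let $\nu$ be the multiplicity of $v$ in $y$. Now condition on the position of the weight $m+1$. By \eqref{vanish}, only positions with entry $v$ contribute to $f(y)$. Hence
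$$\gamma(y):=(m^2-1)|f(y)|=\nu\,\theta(y'),$$
where $y'\in\mu_m^m$ is $y$ with one copy of $v$ removed, and $\gamma(y)=0$ if $\nu=0$. We apply Lemma \ref{perm} to $y'$.

If $k(y')=2$, then $y'$ has an entry $w$ of multiplicity $m-2$, and $w\neq v$. So $\gamma(y)\leq\nu\leq3$. If $\nu=3$, then $v=-w$, since the entries of $y'$ have product $1$. In that event we call $y$ \emph{exceptional}; it requires $m\geq6$ to be even. If $k(y')\geq3$ and $\nu=m-2$, then $k(y')=3$ and $\gamma(y)\leq2$. Finally, if $k(y')\geq3$ and $\nu\leq m-3$, then $\gamma(y)\leq\max\{1,(m-3)c_m\}$.

When $m=6$, an exceptional $y$ has probability at most $\frac{r-1}n\leq\frac3{10}$. Indeed, at most one coset of $\{\pm1\}$ contains more than half the entries of $z$. As $d\geq3$, some entry lies outside it, and $y$ must omit that entry.

Thus $\E\gamma(y)$ is at most $2$, $2$, $2.3$, $\frac83$ for $m=4$, $5$, $6$, $7$, and at most $3$ for all $m$. Both bounds now follow from $\theta(z)\leq\frac{n-1}{m^2-1}\E\gamma(y)$ and $n\leq2m-2$.
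\end{proof}

For the other values of $k$, we average over an orbit. For $y\in\mu_d^n$, let $\bar\theta(y)$ be the mean of $\theta(y^u)$ over $u\in(\Z/d\Z)^\times$. Put $s=s(d)$. Let $Q$ be the maximum, over $\zeta\in\mu_d\setminus\{1\}$, of the mean of $|D(\zeta^u)|^2$. If $\zeta$ has order $e$, and $p$ is the least prime dividing $e$, then this mean is at most $(\rho(e)-\rho(e/p))/\varphi(e)$. Since $\varphi(d)/\varphi(e)\leq d/e$, Lemma \ref{rho} gives
\begin{equation}\label{Q}
Q\leq s^2,\qquad Q\leq\lambda s\qquad\text{and}\qquad\varphi(d)Q\leq d\min\{d/4,\;0.172n\},
\end{equation}
where $\lambda$ is the product of $\frac l{l-1}$ over all primes $l\mid d$ except the least. Note that $\lambda\leq\frac32$ if $d<30$, that $\lambda\leq\frac{15}8$ if $\omega(d)\leq3$, and that $\lambda\leq\frac12(\omega(d)+1)$ always.

\begin{lemma}\label{few}
Suppose $3\leq k\leq r+1$ and $r\leq d-2$.
\begin{itemize}
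\item[(i)] If $\omega(d)\leq3$, then $\bar\theta(z)\leq\frac23$.
\item[(ii)] If $n\geq210$, then $\bar\theta(z)\leq0.2+1.01\,sQ/n^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $2\leq s\leq n/3$. Let $A_j$ be the maximum of $\bar\theta(y)$ over all $y\in\mu_d^n$ with support of size $j$. By \eqref{rec},
\begin{equation}\label{Arec}
(n-j+1)A_j\leq sA_{j-1}+(j-1)\max\{A_{j-1},A_{j-2}\}.
\end{equation}
For $j\leq r+1$, we have $s+j-1\leq d\leq n-j+1$. Hence $A_k\leq\max\{A_3,A_4\}$ if $k\geq5$.

By \eqref{moebius}, a vector with support $\{1,2\}$ has $n\theta(y)=|D(y_1)D(y_2)-D(y_1y_2)|$. The mean of this is at most $Q+\sqrt Q$ if $y_1y_2\neq1$, while $n\theta(y)=\big||D(y_1)|^2-n\big|$ if $y_1y_2=1$. Therefore
\begin{equation}\label{A2}
A_2\leq1+Q/n,\qquad\text{and}\qquad A_2\leq1\;\text{ if } s\leq4,\ n\geq8\text{ and } Q\leq\tfrac58n.
\end{equation}

For support $\{1,2,3\}$, write $D_{12}=D(y_1y_2)$ and so on. Then
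$$n(n-2)\theta(y)=|D_1D_2D_3-D_1D_{23}-D_2D_{13}-D_3D_{12}+2D_{123}|.$$
We average using the Cauchy--Schwarz inequality. If there are $0$, $1$ or $2$ inverse pairs among $y_1,y_2,y_3$, the mean is at most $sQ+3Q+2n$, $sQ+2Q+(n-2)\sqrt Q$ or $sQ+Q+(2n-2)\sqrt Q$, respectively. If there are three, all three entries are $-1$, and the mean is at most $3n$. Thus
\begin{equation}\label{A3}
n(n-2)A_3\leq sQ+\max\{3Q+2n,\;Q+(2n-2)\sqrt Q,\;3n\}.
\end{equation}
Alternatively, replace each $D(\zeta)$ by $\zeta+\ldots+\zeta^r$. This alters only $D(1)$, by $n-r$, and turns the expression into the sum of $y_1^ay_2^by_3^c$ over distinct $a,b,c\in[1,r]$. Hence
\begin{equation}\label{A3small}
n(n-2)A_3\leq r(r-1)(r-2)+(n-r)\max\{2\sqrt Q,3\}.
\end{equation}

For (ii), let $A$ be the claimed bound. Since $\lambda\leq\frac12(1+\log_2n)\leq n/48$, we have $Q\leq n^2/144$. So \eqref{A3} gives $A_3\leq A$, and then \eqref{Arec} and \eqref{A2} give $A_4\leq0.36A+0.04\leq A$.

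For (i), we have $Q\leq\frac{15}8s\leq\frac58n$, and we distinguish three cases.

\subsection*{Case 1:} $r=2$. Here $k=3$ and $n\geq6$, and \eqref{A3small} gives $A_3\leq4/n\leq\frac23$.

\subsection*{Case 2:} $r=3$. Here $k\leq4$, $d\geq5$, $s\leq3$ and $n\geq8$. If $n=8$, then $d=5$ and $Q\leq s=2$, so \eqref{A3small} gives $A_3\leq\frac7{16}$. If $n\geq9$, it gives $A_3\leq\frac12$, using $Q\leq\frac92$ for $n<30$ and $Q\leq9$ otherwise. This settles $k=3$.

If $k=4$, the four entries in the support are not all $-1$. So we may choose $a$ in \eqref{rec} with at most two other entries equal to $z_a^{-1}$. As $A_2\leq1$, we get $(n-3)\bar\theta(z)\leq(s+1)A_3+2$, whence $\bar\theta(z)\leq\frac23$.

\subsection*{Case 3:} $r\geq4$. Here $n\geq d+r\geq s+8$. Put $Q'=\frac32s$ if $n<30$ and $Q'=\frac{15}8s$ otherwise, except that $Q'=4$ when $(s,n)=(4,12)$, which forces $d=8$. Then $Q\leq Q'$ and $3\leq Q'\leq n^2/9$. With $Q'$ in place of $Q$, the middle term in \eqref{A3} is the largest, so
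$$A_3\leq\frac{(s+1)Q'+(2n-2)\sqrt{Q'}}{n(n-2)}.$$
For fixed $s$ and $Q'$, this decreases with $n$. At $(s,n)=(2,10)$, $(3,11)$, $(4,12)$, $(4,13)$ it is less than $0.51$, $0.62$, $0.54$, $0.622$, which covers $n\leq14$. For $n\geq15$, substitute $s=n/3$. The result decreases on each of the ranges $15\leq n<30$ and $n\geq30$, and it is less than $0.6241$ at $n=15$ and less than $0.55$ at $n=30$. Thus $A_3\leq\frac58$.

If $n\leq14$, then $A_2\leq1$, and \eqref{Arec} gives $A_4\leq(\frac58s+3)/(s+5)\leq\frac58$. If $n\geq15$, then $A_2\leq\frac{13}8$, and $A_4\leq(\frac5{24}n+\frac{39}8)/(n-3)\leq\frac23$.
\end{proof}

We now sort the characters, assuming $n\geq5$. For $I\subseteq[1,n]$ with $|I|<n/2$, let $\Gamma_I$ be the group of characters that are constant on $\{g_i:i\notin I\}$. On $\Gamma_I$, the map $\chi\mapsto z(\chi)$ is an injective homomorphism. Put
$$T_{\{i\}}=\Gamma_{\{i\}}\qquad\text{and}\qquad T_{\{i,j\}}=\{\chi\in\Gamma_{\{i,j\}}:z_i(\chi)z_j(\chi)=1\}.$$
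The nontrivial groups $T_I$ are the \emph{tight subgroups}, and their nontrivial elements are the \emph{tight characters}. All other nontrivial characters are \emph{loose}, and $\ell$ denotes their number.

A tight character in $T_I$ has support exactly $I$, so distinct tight subgroups meet trivially. Each tight subgroup $T$ is cyclic, and the image of $S$ in the quotient $G/T^\perp$ dual to $T$ is special. In particular, if $S$ is not special, then every tight subgroup is proper.

\begin{lemma}\label{count}
Let $n\geq5$ and let $S$ not be special. Suppose that $G$ is cyclic, or that $n\geq7$ and $N\geq8$. Then $\ell\geq\frac{N-1}7$. Moreover, $\ell\geq\frac N2-1$ if $G$ is cyclic, and $\ell\geq\frac N3-1$ unless $G$ is an elementary $2$-group.
\end{lemma}

\begin{proof}
We may assume there is a tight subgroup. Let $T_I$ be a largest one, with order $e$ and index $j\geq2$. If $G$ is cyclic, the tight subgroups have pairwise coprime orders. So at most $j-1$ tight characters lie outside $T_I$, and
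\begin{equation}\label{cyc}
\ell\geq(e-1)(j-1)\geq N/2-1.
\end{equation}

Now let $n\geq7$ and $N\geq8$. If each of $\chi$, $\psi$ and $\chi\psi$ is tight or trivial, then $z(\chi\psi)=z(\chi)z(\psi)$, because some position lies outside all three supports. So the tight vectors in a nontrivial coset of $T_I$ agree outside $I$. When $|I|=2$, they also have the same product of entries.

We claim that such a coset contains at most two tight vectors. If they have two entries $\neq1$ outside $I$, they are trivial on $I$, so there is only one. If they have one such entry $c$, then on $I$ they are trivial or have a single entry $c^{-1}$. This leaves $|I|+1$ possibilities, the first having a different product from the others. If they have no such entry, then $|I|=2$, and they have a single entry $\neq1$, whose value is the common product. This proves the claim.

Hence $\ell\geq(j-1)(e-2)$, which is at least $\frac N3-1$ if $e\geq3$. If $e=2$, all tight characters have order $2$, so $\ell\geq N/2$ unless $G$ is an elementary $2$-group. In that last case, every subgroup of order $8$ contains a loose character, since a binary code of dimension $3$ has a word of weight at least $3$. Averaging over these subgroups gives $\ell\geq\frac{N-1}7$.
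\end{proof}

\begin{lemma}\label{two}
Let $n\geq\max\{N,5\}$ and $|I|=2$. If the set $\Lambda$ of loose characters in $\Gamma_I$ is nonempty, then the mean of $\theta$ on $\Lambda$ is at most $\frac23$. It is at most $0.45$ if $n\geq210$.
\end{lemma}

\begin{proof}
Let $I=\{1,2\}$ and $M=|\Gamma_I|$. On $\Lambda$, none of $z_1$, $z_2$, $z_1z_2$ equals $1$, and $n\theta=|D(z_1)D(z_2)-D(z_1z_2)|$.

Suppose $M\geq30$. The kernels of $z_1$, $z_2$ and $z_1z_2$ are proper subgroups of $\Gamma_I$ that meet pairwise trivially. If the largest has order $e$, their orders sum to at most $e+2\min\{e,M/e\}\leq M/2+4$. Hence $|\Lambda|\geq M/2-2\geq\frac{13}{30}M$. By Lemma \ref{rho}, each of $|D(z_1)|^2$, $|D(z_2)|^2$ and $|D(z_1z_2)|^2$ has sum at most $0.172nM\leq0.397n|\Lambda|$ over $\Lambda$. So the mean of $\theta$ is at most $0.397+\sqrt{0.397/n}$, which suffices since $n\geq30$.

Suppose $M<30$. Consider an orbit in $\Lambda$, of order $d$, with $r$, $s$ and $Q$ as before. Then $n\bar\theta\leq Q+\sqrt Q$ and $Q\leq\frac32s\leq\min\{21,n/2\}$, which settles $n\geq210$. Replacing $D(\zeta)$ by $\zeta+\ldots+\zeta^r$ also gives $n\bar\theta\leq r(r-1)$. So we may assume $r\geq3$ and $s\geq2$, whence $n\geq\max\{8,3s\}$. Now $\frac32s+\sqrt{3s/2}\leq\frac23n$ unless $n=3s$ with $s\in\{3,4,5\}$. In these cases $d=2s$ and $r=s$, and we use $r(r-1)=6$, $Q\leq4$ and $Q\leq\frac{25}4$, respectively.
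\end{proof}

\begin{lemma}\label{loose}
If $n\geq\max\{N,5\}$, then the sum of $\theta(\chi)$ over the loose characters is at most $\frac23\ell$.
\end{lemma}

\begin{proof}
If $\omega(N)\leq3$, combine Lemmas \ref{many}, \ref{few}(i) and \ref{two}. Otherwise $n\geq N\geq210$, and we may assume $S$ is not special. By Lemmas \ref{many}, \ref{few}(ii) and \ref{two}, the sum is at most $0.45\ell+1.01Y$, where $Y$ is the sum of $\varphi(d)sQ/n^2$ over all nontrivial orbits. By \eqref{Q}, an orbit of order $d$ contributes at most $\min\{d^3/(8N^2),\,0.0574d\}$ to $Y$. Now apply Lemmas \ref{cubes} and \ref{count}. If $G$ is cyclic, then $Y\leq0.086N$ and $\ell\geq0.495N$. If not, then $Y\leq0.066N$ and $\ell\geq0.328N$. In both cases $1.01Y\leq0.21\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{special}, we may assume $S$ is not special. This forces $n\geq4$. Suppose $n=4$. If $G\cong C_3$, then $S$ is a translate of $0^2g^2$, and $X$ is uniform. If $G\cong C_4$, then the terms of $S$ have nonzero sum, so $|\Delta(x)|\leq\frac13$ by \eqref{vanish} and Lemma \ref{perm}. If $G\cong C_2\oplus C_2$, then $|\Delta(x)|\leq1$ by Lemma \ref{perm}. There are no other possibilities, so let $n\geq5$.

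For a tight subgroup $T$, the part of \eqref{fourier} coming from $T\setminus\{1\}$ is the function $\Delta$ of the image of $S$ in $G/T^\perp$. Lemmas \ref{special} and \ref{loose} therefore give
$$(n-1)|\Delta(x)|\leq N-1-\frac\ell3\qquad\text{and}\qquad(n-1)\Delta(x)\geq-(N-1)+\frac\ell3+\frac1n\sum_T\rho(|T|).$$
The first inequality proves (i) and, with Lemma \ref{count}, also (iii).

For (ii), let $G$ be cyclic and $s=s(N)$. The second inequality proves \eqref{exact} provided
\begin{equation}\label{need}
\rho(N)-\sum_T\rho(|T|)\leq\frac{n\ell}3.
\end{equation}
Let $e$ be the largest order of a tight subgroup, with $e=1$ if there is none, and let $j=N/e$.

\subsection*{Case 1:} There is at most one tight subgroup. Then $\ell=N-e$, and Lemma \ref{rho} gives $\rho(N)-\rho(e)\leq s\ell\leq n\ell/3$.

\subsection*{Case 2:} There are at least two, and $j\geq3$. Then $e\geq3$ and $N$ is not a prime power. By \eqref{cyc}, either $\ell\geq0.516N$, or $N=12$ and $\ell\geq6$. In the first event, \eqref{need} follows from Lemma \ref{rho}(ii). In the second, $\rho(12)\leq2n$ unless $n=17$, and then $\rho(12)-\rho(e)\leq33<2n$.

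\subsection*{Case 3:} There are at least two, and $j=2$. Then their orders are $2$ and $e$, where $e\geq3$ is odd, and $\ell=e-1$. By Lemma \ref{rho}(iii), \eqref{need} holds if $3es\leq(e-1)n$. This is true for $n\leq3e-2$, where $n=2e+s$ and $s\leq e-2$. It is true for $3e<n<4e$, where $s\leq e-1$. It is also true for $n\geq4e$, where $n\geq4e+s$ and $s\leq e$.

For $n\in\{3e-1,3e\}$ we argue directly. Write $X=(X_2,X_e)$ and $x=(x_2,x_e)$ in $G\cong C_2\oplus C_e$. Up to a constant, $X_2$ is the parity of $\sum_{i\in I}\pi(i)$ for some $I$ with $|I|\in\{1,2\}$. Condition on the residues of all the $\pi(i)$ modulo $e$, which determine $X_e$. The weights in each residue class are then permuted uniformly and independently. Every class contains both parities and has three weights, except for the class $\{e,2e\}$ when $n=3e-1$. So $X_2=x_2$ has conditional probability at least $\frac13$, unless $n=3e-1$ and $\pi(I)=\{e,2e\}$. The latter event has probability at most $\frac2{n(n-1)}$.

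By Lemma \ref{special}, $n(n-1)\Prob(X_e=x_e)$ is at least $6e$ if $n=3e$, and at least $6e-4$ if $n=3e-1$. Hence $n(n-1)\Prob(X=x)$ is at least $2e$ or $2e-2$, respectively. In both cases this equals $q(n-N+r)$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{short}}

In this section $n\to\infty$, and all $O$- and $o$-terms are uniform in $G$ and $S$. Put $K=\lfloor n^{1/3}\rfloor$ and $\delta(\zeta)=|D(\zeta)|/n$, and let
$$M_a(e)=\frac1e\sum_{\zeta\in\mu_e\setminus\{1\}}\delta(\zeta)^a.$$
If $\zeta\in\mu_d$ has order $e>1$ and $\Phi\geq0$, then
\begin{equation}\label{orbit}
\sum_{u\in(\Z/d\Z)^\times}\Phi(\zeta^u)\leq\frac de\sum_{\eta\in\mu_e\setminus\{1\}}\Phi(\eta).
\end{equation}
If $N$ is prime or $N\leq n^4$, then, summing over the cyclic subgroups $C$ of $\hG$,
\begin{equation}\label{sumC}
\sum_C|C|\leq N^2/\varphi(N)=O(N\log n).
\end{equation}

\begin{lemma}\label{moments}
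For all $e\geq2$, we have $M_2(e)\leq1/n$ and $M_4(e)\leq(\frac23+o(1))/n$. If $\xi=e/n>1$, then
$$eM_4(e)\leq\tfrac13\max\{\xi-1,\,2\xi-3\}+\xi/(3n^2).$$
\end{lemma}

\begin{proof}
Lemma \ref{rho} gives the bound on $M_2$, and also $M_4\leq M_2/9$ when $e\leq n$. Let $e>n$. The equation $a_1+a_2-a_3-a_4=c$ has $(2n^3+n)/3$ solutions in $[1,n]$ for $c=0$. For $c=\pm e$, it has at most $\max\{0,2n-e\}^3/6$. By Parseval's identity,
$$1+eM_4(e)\leq\tfrac\xi3\big(2+n^{-2}+\max\{0,2-\xi\}^3\big).$$
The lemma follows, since $\xi(2-\xi)^3\leq2-\xi$ for $1\leq\xi\leq2$.
\end{proof}

\begin{lemma}\label{blocks}
Let $z$ be normal, and let $u$ be coprime to its order.
\begin{itemize}
\item[(i)] If $k(z)\leq K$, and $J$ is a subset of the support with $|J|\in\{2,3\}$, then
$$|f(z^u)|^2\leq\prod_{i\in J}\Big(\delta(z_i^u)^2+\frac{|J|-1+o(1)}n\Big).$$
\item[(ii)] If $k(z)>K$, then $|f(z^u)|^2\leq\prod_{i=1}^K\frac12(1+\delta(\zeta_i^u)^2)$, where the $\zeta_i\neq1$ are ratios of entries of $z$ that do not depend on $u$.
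\end{itemize}
\end{lemma}

\begin{proof}
Apply Theorem \ref{roos} and \eqref{block}. For (i), join each $i\in J$ to $\lfloor(n-k(z))/|J|\rfloor$ positions outside the support. For (ii), list the entries with equal values adjacent, and pair position $i$ with position $n-K+i$ for $i\in[1,K]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}(i)]
Passing to a quotient of $G$ cannot decrease $\sum_x\rr(x)^2$, so we may assume every proper quotient has order at most $n$. Let $p$ be the least prime dividing $N$. Then $\xi:=N/n\leq p$, and $N$ is prime or $N\leq n^2$. Put $t=N-n$ and $\beta=t/(n(N-1))$. By Parseval's identity, we must show that the mean of $|f(z(\chi))|^2$ over $\chi\neq1$ is at most $\beta$.

If $t=1$, then \eqref{extend} and Lemma \ref{perm} give $|f|^2\leq n^{-2}=\beta$. So let $t\geq2$. We may also assume that every $T_{\{i\}}$ is proper, as otherwise $S$ is a translate of $0^{n-1}g$ and equality holds.

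Suppose $T_{\{i\}}$ has order $e>1$. Its nontrivial characters contribute $\rho(e)/n^2$, which is at most $(e-1)\beta$. Indeed, $s(e)\leq t$ and $e-s(e)\leq n$, while $ab/(a+b-1)$ is nondecreasing in $a,b\geq1$.

Any $n-1$ of the groups $T_{\{i\}}$ generate a direct product. So, if some of them are nontrivial, then fewer than $n-1$ are, and they contain at most $N/p+\sqrt N$ characters in all. Hence the number $L$ of characters with $k(\chi)\geq2$ satisfies $L\geq(1-\frac1p-o(1))N$. It remains to show that these contribute at most $L\beta$.

For $0\leq y\leq1$ and large $n$, we have $(\frac{1+y}2)^K\leq y^2+n^{-2}$; for $y\geq\frac12$, this follows from $(\frac{1+y}2)^5\leq y^2$. Now use Lemma \ref{blocks} and the inequality between arithmetic and geometric means. On each orbit with $k\geq2$, they bound $|f(z^u)|^2$ by an average of terms $(\delta(\zeta^u)^2+\epsilon)^2$, where $\zeta\neq1$ and $\epsilon=(1+o(1))/n$. By \eqref{orbit}, the contribution is at most
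\begin{equation}\label{total}
L\epsilon^2+\sum_{C\neq\{1\}}|C|\max_{1<e\,\mid\,|C|}\big(M_4(e)+2\epsilon M_2(e)\big).
\end{equation}

Put $w=\min\{\xi,\frac\xi{4(\xi-1)}\}\leq\frac54$. We have $NM_2(N)=t/n$, and for a proper divisor $e$ of $N$,
$$NM_2(e)\leq N\min\{t,n/4\}/n^2=wt/n.$$
So by \eqref{sumC}, the terms $2\epsilon M_2$ in \eqref{total} contribute $o(t/n)$. Let $Rt/n$ be the contribution of the terms $M_4$. Since $\epsilon^2/\beta\leq1/t+o(1)$, we have
\begin{equation}\label{slack}
L(\beta-\epsilon^2)\geq\Big(\big(1-\tfrac1p\big)\big(1-\tfrac1t\big)-o(1)\Big)\frac tn.
\end{equation}
If $t\leq\sqrt n$, then $M_4(e)\leq M_2(e)/n$ for all $e\mid N$. So $R=o(1)$, and we are done.

Let $t>\sqrt n$. We have $w\xi^2\leq p^2/2$: if $\xi\geq2$ then $w\leq\frac12$, and if $\xi\leq2$ then $w\xi^2\leq2$. For proper $C$, use $M_4(e)\leq M_2(e)|C|^2/(4n^2)$ and Lemma \ref{cubes}. The proper subgroups then contribute at most $\frac19$ to $R$ if $G$ is cyclic, and at most $0.27$ otherwise.

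If $G$ is cyclic, there is also the term $C=\hG$. For $e<N$, we have $NM_4(e)\leq wt/(9n)$, and for $e=N$ we use Lemma \ref{moments}. This term thus contributes at most
$$\frac{2p-3}{3(p-1)}+o(1)\leq1-\frac1p-\frac16+o(1).$$
In all cases $R\leq1-\frac1p-\frac1{18}+o(1)$. By \eqref{slack}, the quantity \eqref{total} is at most $L\beta$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}(ii)]
Only the upper bound needs proof. We claim that, if $N>n$ is prime or $n<N\leq n^4$, then
\begin{equation}\label{claim}
\Prob(X=x)\leq\max\Big\{\frac1{n-1},\;\frac1N+\frac{0.99}n\Big\}.
\end{equation}
This implies \eqref{disc} for such $N$. If $N>n^4$, take a smallest quotient of $G$ of order at least $n^2$. Its order is prime or less than $n^4$, so \eqref{claim} applied to it gives $\Prob(X=x)\leq\frac1{n-1}$. This again implies \eqref{disc}.

To prove the claim, suppose first that some $z(\chi)$ has support within $\{i,j\}$, with $z_i(\chi)$ of order at least $n$. Given $\pi(j)$, at most one value of $\pi(i)$ is compatible with $X=x$, so $\Prob(X=x)\leq\frac1{n-1}$. Assume this does not happen. Then all tight subgroups have order less than $n$, and $\ell\geq\frac{N-1}7$ by Lemma \ref{count}. By Lemma \ref{special}, the tight characters contribute at most $N-1-\ell$ to $(n-1)\Delta(x)$. So it suffices to show that
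\begin{equation}\label{last}
\sum_{\chi\text{ loose}}\theta(\chi)\leq0.82\,\ell+o(N).
\end{equation}

\subsection*{Case 1:} $k(\chi)=2$. We follow the proof of Lemma \ref{two}. If $M<30$, then $\theta=O(1/n)$ on $\Lambda$. If $M\geq30$, the estimates for $D(z_1)$ and $D(z_2)$ still hold, since $z_1$ and $z_2$ have order less than $n$. By Lemma \ref{moments}, the sum of $|D(z_1z_2)|^2$ is at most $nM$. So the mean of $\theta$ on $\Lambda$ is at most $0.397+o(1)$.

\subsection*{Case 2:} $k(\chi)>K$. By Lemma \ref{blocks}(ii), $|f(z^u)|$ is at most the average of the $\Phi(\zeta_i^u)$, where $\Phi=(\frac{1+\delta^2}2)^{K/2}$. For $|\alpha|\leq\frac12$, we have the standard estimate $1-\delta(\exp(2\pi i\alpha))^2\gg\min\{1,n^2\alpha^2\}$. Thus, for an absolute $c>0$ and every $e$,
$$\frac1e\sum_{\eta\in\mu_e\setminus\{1\}}\Phi(\eta)\leq\exp(-cK)+2\int_0^\infty\exp(-cKn^2\alpha^2)\,d\alpha=O\Big(\frac1{n\sqrt K}\Big).$$
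By \eqref{orbit} and \eqref{sumC}, these characters contribute $o(N)$ to \eqref{last}.

\subsection*{Case 3:} $3\leq k(\chi)\leq K$. Consider the characters with a given support $I$. For $i\in I$, let $e_i$ be the order of the image of $\Gamma_I$ under $z_i$. Relabel so that $1,2,3\in I$ and $e_1$ is the least of the $e_i$. By Lemma \ref{blocks}(i),
$$|f(z)|\leq\prod_{i=1}^3\big(\delta(z_i)+2n^{-1/2}\big).$$
Expand the product. By \eqref{orbit}, the bound $M_2\leq1/n$ and the Cauchy--Schwarz inequality, each term other than $\delta(z_1)\delta(z_2)\delta(z_3)$ has sum $O(dn^{-3/2})$ over an orbit of order $d$. The same holds for that term if $e_1\leq\sqrt n$, since then $\delta(z_1)\leq n^{-1/2}$. By \eqref{sumC}, all such terms, over all $I$, contribute $o(N)$ to \eqref{last}.

If $e_1>\sqrt n$, then at least $(1-K/\sqrt n)|\Gamma_I|=(1-o(1))|\Gamma_I|$ characters have support exactly $I$. By H\"older's inequality and Lemma \ref{moments}, the sum of $\delta(z_1)\delta(z_2)\delta(z_3)$ over them is at most
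$$|\Gamma_I|\,M_2(e_1)^{1/2}M_4(e_2)^{1/4}M_4(e_3)^{1/4}\leq\big(\sqrt{2/3}+o(1)\big)|\Gamma_I|/n.$$
As $\sqrt{2/3}<0.82$, this proves \eqref{last}.
\end{proof}

\section{Counting Distinct Solutions to a Linear Congruence}

Let $a_1,\ldots,a_n,\alpha\in\Z$, and let $\mathsf N$ be the number of solutions of
$$a_1x_1+\ldots+a_nx_n\equiv\alpha\pmod n$$
in pairwise distinct residues $x_i$ modulo $n$. Put $d=\gcd(a_2-a_1,\ldots,a_n-a_1,n)$. Clearly $\mathsf N=0$ unless $\alpha\equiv\binom n2a_1\pmod d$. The cases with $\mathsf N>0$ were characterized in \cite[Section 4]{GPP}. We can now estimate $\mathsf N$ for all coefficients.

\begin{corollary}
Let $n\geq7$ and $\alpha\equiv\binom n2a_1\pmod d$.
\begin{enumerate}
\item We have $|\mathsf N-d\,(n-1)!|\leq(n-d)\,(n-2)!$.
\item If $d=1$, and $a_1\cdot\ldots\cdot a_n$ is not a translate of $0^{n-2}(g)(-g)$ modulo $n$, then $\mathsf N\geq\frac{n-6}2\,(n-2)!$.
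\end{enumerate}
\end{corollary}

\begin{proof}
The case $d=n$ is trivial. Otherwise the $a_i-a_1$ form a generating sequence $S$ over $d\Z/n\Z$, and $\mathsf N=\rr(\alpha-\binom n2a_1)$. So the first part is Theorem \ref{main}(i) with $N=n/d$.

For the second part, if $S$ is a translate of $0^{n-1}g$, then $\mathsf N=(n-1)!$. Otherwise $S$ is not special, and $\ell\geq\frac n2-1$ by Lemma \ref{count}. By \eqref{vanish} and Lemma \ref{perm}, tight characters have $\theta\leq1$ and loose characters have $\theta\leq\frac3{n-3}$. Thus \eqref{fourier} gives
\[
\mathsf N\geq\ell\Big(1-\frac3{n-3}\Big)(n-2)!\geq\frac{n-6}2\,(n-2)!.\qedhere
\]
\end{proof}

The lower bound in the first part is attained by $dx_1-dx_2\equiv0$. The second part is asymptotically sharp, since for even $n$ the congruence $x_1+(\frac n2-1)x_2\equiv0$ has $\mathsf N=\frac n2(n-2)!$.

\end{document}
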